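\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[numbers, sort]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\defeq}{\stackrel{\textnormal{def}}{=}}

\title{AdWords in Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mehta, Saberi, Vazirani, and Vazirani (FOCS 2005) solved AdWords for small bids.
For general bids, the ratio $0.5$ of the greedy algorithm stood until Huang, Zhang, and Zhang (FOCS 2020) reached $0.5016$ with a long, computer-assisted proof.
Later works raised the constant through multiway online rounding.
This paper gives a short proof of the ratio $\frac{217}{432} > 0.5023$ that can be checked by hand and needs no tool beyond Jensen's inequality.
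The algorithm greedily nominates two advertisers for each impression, and picks one by a rule of Chen, Huang, and Sun (FOCS 2024).
The analysis uses a randomly shifted grid to turn every bid into zero, half of the budget, or the whole budget.
The expected unspent budget can then be bounded by counting the outcomes with at most one win.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An ad platform sells a stream of \emph{impressions} to a fixed group of advertisers.
When an impression shows up, every advertiser names a \emph{bid} for it, and the platform has to pick the recipient on the spot.
An advertiser is charged the sum of its winning bids, capped at its \emph{budget}.
The \emph{AdWords} problem asks what fraction of the best revenue in hindsight the platform can secure.

The answer is $1-\frac1e$ at two extremes.
\citet{KVV} proved this for online matching, where budgets are $1$ and bids are $0$ or $1$, and \citet{MSVV} proved it for bids that are negligible relative to the budgets.
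For general bids, greedy is $0.5$-competitive, and \citet{HZZ} were the first to do better, with a ratio of $0.5016$.
\citet{CHS} then obtained $0.504$, and recently \citet{HPYZ} obtained $0.530$.

Each of these three proofs takes considerable machinery.
The first tracks every point of an advertiser's budget, combines separate strategies for large and small bids, amortizes between the two halves of the budget, and solves the resulting linear program by computer.
The second decomposes a fractional allocation into random one-way and two-way choices, analyzes a stochastic rounding problem for the two-way choices, and controls the one-way choices by a further argument.
The third builds exponential clocks from a Poisson process.
It draws on the van den Berg--Kesten--Reimer inequality, submodular dominance, a potential function on measures, and numerical verification.

\subsection{Our Contributions and Techniques}

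We give an elementary and self-contained proof of the main theorem of \citet{HZZ}, with a slightly larger constant.
The constant is below those of \cite{CHS, HPYZ}; the contribution is the simplicity of the proof.

\begin{theorem}
\label{thm:main}
AdWords with general bids has a randomized online algorithm with competitive ratio $\frac{217}{432} > 0.5023$.
\end{theorem}

The first ingredient is a greedy rule that gives out two \emph{tickets} for each impression, each representing one half of it.
The rule remembers a single number per advertiser, namely the total size of its tickets, and has a primal dual analysis of a few lines (Section~\ref{sec:algorithm}).
This part follows known patterns.
Shortlisting two advertisers by their offers comes from \citet{FHTZ} and \citet{HZZ}.
Deriving the offers from a guarantee in one variable is the method of \citet{DJ}, adapted to two-choice matching by \citet{Gao}.
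For AdWords, \citet{CHS} introduced rounding guarantees of this form.

The second ingredient chooses between the two ticket holders.
We take the two-way rule of \citet{CHS}, changing only its threshold for large bids from $\frac23$ to $\frac12$ of the budget.
It correlates at most one pair of decisions on behalf of each advertiser, and uses at most two random bits per impression.

The third ingredient, which makes the proof short, is the analysis of this rule (Section~\ref{sec:ocs}).
We line up an advertiser's tickets and round their sizes to $0$, $\frac12$, or $1$ using a randomly shifted grid of spacing $\frac12$.
This can only increase the expected unspent budget, and it changes the total size by less than $\frac12$.
Afterwards any two wins of nonzero size exhaust the budget, so a direct count suffices.
Three tickets of size $\frac12$ beat the baseline even with independent coins, two tickets of size $1$ beat it through the correlated pair, and one of these situations occurs whenever the total exceeds $2$.
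Lining up the bids is an idea from the panorama view of \cite{HZZ}, and the shifted grid is classical systematic sampling~\cite{Madow}.
Pushing bids to extreme values by convexity is familiar from stochastic AdWords~\cite{DSA}, and \citet{HPYZ} also exploit the fact that two bids of at least half the budget exhaust it.

\subsection{Other Related Works}

\citet{BJN} brought the online primal dual method to AdWords with small bids.
Online correlated selection originates in the work of \citet{FHTZ} on edge-weighted matching, and was extended to more than two candidates by \citet{Gao} and \citet{BC}.
On the hardness side, \citet{PZ} recently showed that the optimal ratio for AdWords with general bids is strictly below $1-\frac1e$.

\section{Preliminaries}
\label{sec:prelim}

Let $A$ be the set of advertisers and $I$ the set of impressions.
Advertiser $a$ has a budget $B_a > 0$, known from the start, and a bid $b_{ai} \ge 0$, revealed when impression $i$ arrives.
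If it receives the set $S \subseteq I$, it pays:
\[
    b_a(S) \defeq \min \Big\{ B_a, \sum_{i \in S} b_{ai} \Big\} ~.
\]
Truncating the bids at $B_a$ changes no payment, so we assume that the \emph{size} $z_{ai} \defeq b_{ai}/B_a$ lies in $[0,1]$.
A size is \emph{large} if it is strictly greater than $\frac12$.
As usual, the instance is fixed before the algorithm draws its random bits.
The algorithm is \emph{$\Gamma$-competitive} if its expected revenue is always at least $\Gamma$ times the revenue of the best offline assignment.
We write $x^+ = \max\{x, 0\}$.

\paragraph{Online Primal Dual Framework.}
We certify the ratio in the standard way, naming the two conditions as in \cite{HZZ}.

\begin{lemma}
\label{lem:primal-dual}
An algorithm is $\Gamma$-competitive if every instance admits numbers $\alpha_a, \beta_i \ge 0$ with:
\begin{enumerate}
    \item Approximate dual feasibility: $\alpha_a + \sum_{i \in S} \beta_i \ge \Gamma \cdot b_a(S)$ for all $a \in A$ and $S \subseteq I$.
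    \item Reverse weak duality: the expected revenue is at least $\sum_{a \in A} \alpha_a + \sum_{i \in I} \beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum the first condition over the disjoint sets that an optimal assignment gives to the advertisers, and then apply the second.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

This section proves Theorem~\ref{thm:main} from a guarantee on the selection step.
We state that guarantee first and prove it in Section~\ref{sec:ocs}.

\subsection{Online Correlated Selection in Brief}

Each impression $i$ issues two \emph{tickets}, which go to two different advertisers or both to the same one.
A ticket of $i$ held by $a$ has size $z_{ai}$.
Let $s_a$ be the total size of the tickets held by $a$.
A \emph{selection rule} assigns each impression, online, to the holder of one of its tickets.

Define functions $q$ and $p$ on $[0, \infty)$ by linear interpolation of their values at the integers:
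\begin{equation}
\label{eqn:p}
    q(k) \defeq 2^{-k} ~, \qquad
    p(k) \defeq
    \begin{cases}
        2^{-k} & k = 0, 1, 2 ~; \\
        \frac78 \cdot 2^{-k} & k \ge 3 ~.
    \end{cases}
\end{equation}
The function $q$ is the baseline.
An advertiser with $k$ tickets of size $1$, decided by independent fair coins, leaves a fraction $q(k)$ of its budget unspent on average.
With $q$ in place of $p$, the method of this section would give exactly the ratio $0.5$.

\begin{theorem}
\label{thm:ocs}
There is a selection rule under which, for any fixed sequence of tickets, every advertiser $a$ pays at least $\big(1 - p(s_a)\big) B_a$ in expectation.
\end{theorem}

\subsection{Online Primal Dual Algorithm}

Let $W$ be the continuous function with $W(0) = 0$ and slope $w_k$ on $(k, k+1)$, where:
\[
    w_0 = \frac{217}{864} ~, \qquad
    w_1 = \frac{73}{576} ~, \qquad
    w_2 = \frac{25}{384} ~, \qquad
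    w_k = \frac{7}{32} \cdot 2^{-k} \quad (k \ge 3) ~.
\]
The slopes are positive and decreasing, so $W$ is increasing and concave.
They are chosen to solve:
\begin{equation}
\label{eqn:recurrence}
    3 w_k - 2 w_{k+1} = p(k) - p(k+1) ~.
\end{equation}
Indeed, both sides equal $\frac12$, $\frac14$, $\frac{9}{64}$ for $k = 0, 1, 2$ respectively, and $\frac{7}{16} \cdot 2^{-k}$ for $k \ge 3$.

Algorithm~\ref{alg:main} gives out the tickets greedily with respect to $\sum_a B_a W(s_a)$.
The tickets do not depend on any random bit, so Theorem~\ref{thm:ocs} applies to them.

\begin{algorithm}[ht]
\caption{Two-Ticket Greedy}
\label{alg:main}
\begin{algorithmic}
    \STATE start with $s_a = 0$ for every advertiser $a$
    \FORALL{impressions $i$, in order of arrival}
        \FOR{each of the two tickets of $i$ in turn}
            \STATE every advertiser $a$ \emph{offers} $B_a \big( W(s_a + z_{ai}) - W(s_a) \big)$
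            \STATE give the ticket to the advertiser $a$ with the highest offer, breaking ties in a fixed order
            \STATE increase $s_a$ by $z_{ai}$ for this advertiser
        \ENDFOR
        \STATE assign $i$ by the selection rule of Theorem~\ref{thm:ocs}
    \ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Online Primal Dual Analysis: Proof of Theorem~\ref{thm:main}}

Let $\Gamma \defeq 2 w_0 = \frac{217}{432}$ and $\pi(s) \defeq 2 \big( W(s+1) - W(s) \big)$.
Since $W$ is increasing and concave, $\pi$ is nonincreasing and $0 \le \pi(s) \le \pi(0) = \Gamma$.
Moreover, for all $s \ge 0$:
\begin{equation}
\label{eqn:split}
    \big( \Gamma - \pi(s) \big) + W(s) = 1 - p(s) ~,
\end{equation}
because both sides are continuous, vanish at $0$, and have equal slopes on each $(k, k+1)$ by Eqn.~\eqref{eqn:recurrence}.

From here on $s_a$ denotes the final value.
Let $\alpha_a \defeq B_a \big( \Gamma - \pi(s_a) \big)$, and let $\beta_i$ be the sum of the two offers accepted for the tickets of $i$.
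These are nonnegative, and we check the conditions of Lemma~\ref{lem:primal-dual}.

\paragraph{Reverse Weak Duality.}
The accepted offers of advertiser $a$ telescope to $B_a W(s_a)$.
Hence Eqn.~\eqref{eqn:split} gives $\sum_a \alpha_a + \sum_i \beta_i = \sum_a B_a \big( 1 - p(s_a) \big)$.
By Theorem~\ref{thm:ocs}, the expected revenue is at least this much.

\paragraph{Approximate Dual Feasibility.}
Fix $a$ and $i$.
When either ticket of $i$ is given out, the current total of $a$ is some $s \le s_a$.
By concavity and $z_{ai} \le 1$, the offer of $a$ is:
\[
    B_a \big( W(s + z_{ai}) - W(s) \big)
    \ge b_{ai} \big( W(s+1) - W(s) \big)
    \ge \tfrac12 \, b_{ai} \, \pi(s_a) ~.
\]
Both accepted offers are at least this high, so $\beta_i \ge b_{ai} \pi(s_a)$.
Therefore, for every $S \subseteq I$:
\[
    \alpha_a + \sum_{i \in S} \beta_i
    \ge \big( \Gamma - \pi(s_a) \big) B_a + \pi(s_a) \sum_{i \in S} b_{ai}
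    \ge \Gamma \cdot b_a(S) ~.
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Online Correlated Selection}
\label{sec:ocs}

We show that Algorithm~\ref{alg:ocs} has the guarantee of Theorem~\ref{thm:ocs}.

\begin{algorithm}[ht]
\caption{Selection Rule for One Impression (\citet{CHS}, with threshold $\frac12$)}
\label{alg:ocs}
\begin{algorithmic}
    \STATE if one advertiser holds both tickets, assign the impression to it and stop
    \STATE choose one of the two holders as the \emph{leader}, using a fresh fair coin
    \STATE if the leader's ticket is large, call this impression a \emph{large lead} of that advertiser
    \IF{this impression is the leader's second large lead}
        \STATE assign it to the leader if the leader lost its first large lead, and to the other holder otherwise
    \ELSE
        \STATE assign it to one of the two holders, using a fresh fair coin
    \ENDIF
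\end{algorithmic}
\end{algorithm}

Fix an advertiser $a$ for the rest of the section, and let $L$ be the total size of the impressions assigned to it.
The unspent fraction of its budget is $(1-L)^+$, a convex function of $L$.
We must prove $\E (1-L)^+ \le p(s_a)$.

\subsection{Reduction to Halves and Wholes}

We modify the tickets of $a$ in two steps.
Both take place in the analysis only.

\paragraph{Removing Deterministic Assignments.}
Suppose $a$ holds both tickets of an impression, each of size $z$.
They add $2z$ to $s_a$, add $z$ to $L$, and influence no other selection.
Replace them by four \emph{dummy} tickets of size $\frac z2$, each won on a new independent fair coin.
Dummy tickets are not large and have no leader.
This keeps $s_a$ the same, and replaces the constant $z$ in $L$ by an independent random variable of mean $z$.
By Jensen's inequality, $\E (1-L)^+$ does not decrease.

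After doing so for every such impression, we have:
\[
    s_a = \sum_j z_j ~, \qquad L = \sum_j z_j X_j ~,
\]
where $j$ ranges over the tickets of $a$, $z_j$ is the size of ticket $j$, and $X_j$ indicates that it wins.
The tickets other than the dummies belong to distinct impressions.
So $a$ \emph{leads} each of them, i.e., is the leader of its impression, independently with probability $\frac12$.

\paragraph{Rounding the Sizes.}
Cut $[0, s_a)$ into consecutive half-open intervals of lengths $z_j$.
Draw $\theta$ uniformly from $[0, \frac12)$, independently of everything else, and consider the grid $\theta + \frac12 \mathbb{Z}$.
Let $\tilde z_j$ be half the number of grid points in the $j$-th interval, and let:
\[
    \tilde s \defeq \sum_j \tilde z_j ~, \qquad \tilde L \defeq \sum_j \tilde z_j X_j ~.
\]
Call ticket $j$ a \emph{half} if $\tilde z_j = \frac12$, and a \emph{whole} if $\tilde z_j = 1$.

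\begin{lemma}
\label{lem:grid}
Every $\tilde z_j$ lies in $\{0, \frac12, 1\}$.
Every whole is large, and every large ticket is a half or a whole.
Further:
\[
    \E (1-L)^+ \le \E (1 - \tilde L)^+ ~, \qquad \E \, p(\tilde s) = p(s_a) ~.
\]
\end{lemma}

\begin{proof}
A half-open interval of length $\ell$ contains $\lfloor 2\ell \rfloor$ or $\lceil 2\ell \rceil$ grid points, and $2\ell$ of them on average.
Taking $\ell = z_j$ gives the claims about single tickets, as well as $\E \, \tilde z_j = z_j$.
Thus $\tilde L$ has mean $L$ conditioned on the $X_j$'s, and the inequality is Jensen's.
Taking $\ell = s_a$ shows that $\tilde s$ has mean $s_a$ and lies between $\lfloor s_a \rfloor$ and $\lceil s_a \rceil$, where $p$ is affine.
This gives the equality.
\end{proof}

\subsection{Counting Outcomes with at Most One Win}

\begin{lemma}
\label{lem:count}
Fix $\theta$, and suppose that there are $u$ wholes and $h$ halves.
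Then:
\[
    \E \big[ (1 - \tilde L)^+ \mid \theta \big] \le 2^{-u-h} \Big( c_u + \frac h2 \Big) ~,
    \qquad \text{where} \quad
    c_u \defeq
    \begin{cases}
        1 & u \le 1 ~; \\
        \frac34 & u \ge 2 ~.
    \end{cases}
\]
\end{lemma}

\begin{proof}
Ignore the tickets with $\tilde z_j = 0$, leaving $n = u + h$ tickets.
The quantity $(1 - \tilde L)^+$ equals $1$ if none of them wins, $\frac12$ if the only winner is a half, and $0$ otherwise.

Condition on the leaders of all impressions.
The selections are then fair and independent, except that the first two large leads of each advertiser $a'$ share a coin, so that $a'$ wins exactly one of the two.
These pairs of impressions are disjoint, as no impression has two leaders.
If $a$ holds a ticket in both impressions of such a pair, then $a$ also wins exactly one: either $a = a'$, or $a$ is the opponent of $a'$ both times.
Hence the $n$ tickets split into mutually independent blocks.
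Each block is a single ticket or an \emph{opposite pair} with exactly one winner, and each ticket wins with probability $\frac12$.

If there is no opposite pair, the conditional expectation of $(1 - \tilde L)^+$ equals:
\begin{equation}
\label{eqn:no-pair}
    2^{-n} \Big( 1 + \frac h2 \Big) ~.
\end{equation}
Otherwise, take any opposite pair, and let $t$ be the number of halves in it.
For $(1 - \tilde L)^+$ to be positive, the winner of the pair must be a half, which has probability $\frac t2$.
The other $n-2$ tickets must also lose, which has probability $2^{-(n-2)}$ if they are all single, and $0$ if not.
So the conditional expectation is at most:
\begin{equation}
\label{eqn:pair}
    \frac12 \cdot \frac t2 \cdot 2^{-(n-2)} = 2^{-n} \, t ~.
\end{equation}
Since $t \le \min\{2, h\} \le 1 + \frac h2$, Eqn.~\eqref{eqn:no-pair} is an upper bound for every choice of leaders.
This settles the case $u \le 1$.

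For $u \ge 2$, fix two wholes and let $F$ be the event that $a$ leads both.
Wholes are large, hence not dummies, so $F$ has probability $\frac14$.
On $F$, advertiser $a$ has at least two large leads.
Its tickets in the first two are among our $n$ tickets by Lemma~\ref{lem:grid}, and they form an opposite pair.
For this pair, $t$ is at most the number of halves that $a$ leads.
That number is independent of $F$ and has mean at most $\frac h2$.
Using Eqn.~\eqref{eqn:pair} on $F$ and Eqn.~\eqref{eqn:no-pair} on its complement:
\[
    \E \big[ (1 - \tilde L)^+ \mid \theta \big]
    \le \frac14 \cdot 2^{-n} \cdot \frac h2 + \frac34 \cdot 2^{-n} \Big( 1 + \frac h2 \Big)
    = 2^{-n} \Big( \frac34 + \frac h2 \Big) ~. \qedhere
\]
\end{proof}

\subsection{Comparing with the Baseline: Proof of Theorem~\ref{thm:ocs}}

Fix $\theta$, so that $\tilde s = u + \frac h2$.
Since $q(s+1) = \frac12 q(s)$, the bound in Lemma~\ref{lem:count} divided by $q(\tilde s)$ equals $2^{-h} \big( c_u + \frac h2 \big) / q\big(\frac h2\big)$.
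The first values of this ratio are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
    h & 0 & 1 & 2 & 3 & 4 \\ \hline
    q(h/2) & 1 & 3/4 & 1/2 & 3/8 & 1/4 \\ \hline
    \text{ratio for } u \le 1 & 1 & 1 & 1 & 5/6 & 3/4 \\
    \text{ratio for } u \ge 2 & 3/4 & 5/6 & 7/8 & 3/4 & 11/16
\end{array}
\]
For $h \ge 3$, going from $h$ to $h+2$ multiplies the ratio by $\frac12 \big( 1 + \frac{1}{c_u + h/2} \big) < 1$.
So the ratio is at most $\frac78$, unless $u \le 1$ and $h \le 2$, in which case it equals $1$ and $\tilde s \le 2$.

By Eqn.~\eqref{eqn:p}, we have $p \ge \frac78 q$ everywhere and $p = q$ on $[0, 2]$.
In both cases, then, the bound in Lemma~\ref{lem:count} is at most $p(\tilde s)$.
Averaging over $\theta$ and applying Lemma~\ref{lem:grid} gives:
\[
    \E (1-L)^+ \le \E (1 - \tilde L)^+ \le \E \, p(\tilde s) = p(s_a) ~.
\]
This proves Theorem~\ref{thm:ocs}. \qed

\end{document}
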